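\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cIX}{\mathcal{IX}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fun}{\mathbf{1}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tti}{\mathtt{i}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
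\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Necessity of the Hard Lefschetz Condition]
{The Necessity of the Hard Lefschetz Condition in the Bryan--Graber Conjecture: Abelian Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be a projective Gorenstein orbifold and let $Y$ be a projective crepant resolution. We prove that if the Hard Lefschetz condition fails at one point of $\cX$ with abelian isotropy group, then no analytic continuation of the genus-zero Gromov--Witten potential of $Y$ equals that of $\cX$ in the sense of Bryan and Graber. This disproves the original form of their conjecture, and shows that the Hard Lefschetz hypothesis of the revised form is necessary for every orbifold with abelian isotropy. We also show that the Frobenius manifold of $\PP(1,1,1,3)$ is not an analytic continuation of that of any smooth projective variety. The main tool is a rigidity property of period maps.
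\end{abstract}

\maketitle

\section{Introduction}

This paper uses Hodge theory to show that the quantum cohomology Frobenius manifolds of an orbifold and of its crepant resolution are in general different, however one continues them analytically.

\subsection*{A Question About Branches}

Let $\cX$ be a Gorenstein orbifold with coarse moduli space $X$, and let $\pi\colon Y\to X$ be a crepant resolution. Bryan and Graber originally conjectured that the genus-zero potentials of $\cX$ and $Y$ agree after a linear change of variables and an analytic continuation in the quantum parameters of the exceptional curves.

Coates, Iritani and Tseng \cite[Theorems~1.1 and~1.2]{CIT} proved this for $\PP(1,1,2)$. For $\PP(1,1,1,3)$ they obtained an isomorphism of small quantum cohomology algebras, but found that the flat structures disagree along the path they used. They also showed \cite[Theorem~5.10]{CIT} that their own Crepant Resolution Conjecture implies that of Bryan and Graber under the \emph{Hard Lefschetz condition}
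\[
\age(g)=\age(g^{-1})\qquad\text{for all $x\in\cX$ and $g\in\operatorname{Aut}(x)$},
\]
stated here in the form due to Fernandez \cite{Fe}. This condition is a hypothesis of the published conjecture \cite[Conjecture~1.2]{BG}.

Is the hypothesis needed? The authors of \cite{CIT} expected so, but pointed out that their calculation gives no counterexample, since another path and another specialization might succeed. A computation on one branch cannot decide the matter. Even a list of all paths in the mirror moduli space is not enough, because a path in flat co-ordinates need not \emph{a priori} lift to that space.

\subsection*{Overview of the Results}

We rule out all paths at once.

\begin{thm}\label{thm:main}
Let $\cX$ be a Gorenstein orbifold with projective coarse moduli space $X$, and let $Y\to X$ be a projective crepant resolution. Suppose that some point of $\cX$ has an abelian isotropy group containing an element $g$ with $\age(g)\neq\age(g^{-1})$. Then there is no Bryan--Graber matching between $\cX$ and $Y$ (Definition~\ref{dfn:matching}). In particular, the conclusion of the Bryan--Graber Conjecture fails for every path of analytic continuation and every specialization of the quantum parameters.
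\end{thm}

The theorem needs no torus action, no positivity of $c_1(\cX)$ and no semisimplicity, and it puts no condition on the other isotropy groups. It applies to the $n$-dimensional space $\PP(1,\dots,1,n)$ for every $n\ge3$. It also applies to the Calabi--Yau orbifold $[E^3/\ZZ_3]$, where $E$ is the elliptic curve with $j=0$.

\begin{cor}\label{cor:iff}
Let $\cX$ be a projective Gorenstein orbifold with abelian isotropy groups, such as a toric orbifold or a complete intersection in one, and let $Y$ be a projective crepant resolution. If the conclusion of the Bryan--Graber Conjecture holds, then $\cX$ satisfies the Hard Lefschetz condition. The two are equivalent whenever $(\cX,Y)$ satisfies the Crepant Resolution Conjecture in the form \cite[Conjecture~4.1]{CR}.
\end{cor}

The first assertion is immediate from Theorem~\ref{thm:main}. The converse implication is \cite[Theorem~5.10]{CIT} together with \cite[Theorem~9.1]{CR}.

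In the semisimple case we can let the path run through big quantum cohomology, and $Y$ need have no relation to $\cX$. The terms in the next statement are defined in Section~\ref{sec:ss}.

\begin{thm}\label{thm:ss}
Let $\cX$ be a projective orbifold whose big quantum cohomology is convergent and generically semisimple, with real Stokes matrices. Suppose that $\cX$ is toric or satisfies Gamma Conjecture~II. If the Frobenius manifold of $\cX$ is equivalent to that of a smooth projective variety, then $\cX$ satisfies the Hard Lefschetz condition.

The hypotheses on $\cX$ hold for weighted projective spaces, and for weak Fano toric orbifolds with a toric crepant resolution. In particular, no smooth projective variety has a Frobenius manifold equivalent to that of $\PP(1,1,1,3)$.
\end{thm}

We do not know how to remove the word ``abelian'' from Theorem~\ref{thm:main}; see Section~\ref{sec:open}.

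\subsection*{Earlier Work}

The conjecture of \cite{CIT}, which allows the flat structures to differ, was proved for crepant toric wall-crossings by Coates, Iritani and Jiang \cite{CIJ}. Coates and Iritani \cite{CI} proved a version in all genera for weak Fano toric orbifolds. Iritani \cite{Ir3} extended the sufficiency of the Hard Lefschetz condition to $K$-equivalences. For recent progress in the Hard Lefschetz case, see Brini and Ma \cite{BM}.

In the other direction, Coates \cite{Co} found further examples where the flat structures disagree along a chosen path. Aganagic, Bouchard and Klemm \cite{ABK} interpreted the disagreement for $\CC^3/\ZZ_3$ as a change of polarization. We know of no earlier proof that the original conjecture fails for any orbifold.

\subsection*{Period Maps}

A flat structure is determined by a filtration opposite to the Hodge filtration \cite[Section~2]{CIT}. For $\CC^3/\ZZ_3$ the mirror is a family of elliptic curves. The opposite filtration of the resolution is the fixed point of a parabolic monodromy, and so lies on the boundary of the upper half-plane. That of the orbifold is the complex conjugate of a Hodge filtration, and so lies in the lower half-plane. No real transformation takes one to the other.

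A Bryan--Graber matching is only complex-linear, so the work is to show that it cannot escape the real structure. We do this with a jet argument modelled on Gromov's theory of rigid geometric structures \cite{Gr}. The algebraicity of jets of period maps is also a familiar tool in functional transcendence \cite{Ch}. That complex conjugation exchanges the sectors of $g$ and $g^{-1}$ was observed by Iritani \cite{Ir1}.

\subsection*{Plan of the Paper}

Section~\ref{sec:A} shows that a matching gives a unipotent symmetry of the local quantum cohomology of $\cX$. Section~\ref{sec:B} identifies that local theory with a variation of mixed Hodge structure. Section~\ref{sec:sym} studies the symmetries of its period map and proves Theorem~\ref{thm:main}. Section~\ref{sec:ss}, which is independent of the others, proves Theorem~\ref{thm:ss}.

\section{Quantum Cohomology in Degree Zero}\label{sec:A}

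\subsection{Notation and Conventions}

An orbifold is a connected smooth Deligne--Mumford stack over $\C$\,\!, with projective coarse moduli space and trivial generic isotropy. It is Gorenstein if the isotropy groups act on the tangent spaces with determinant one. We write $D=\dim\cX$, and $\cX_c$ for the components of the inertia stack $\cIX$.

Cohomology means even cohomology with complex coefficients. We put $H_k=H^{2k}_{\rm orb}(\cX)$ and $H=\bigoplus H_k$. For a graded vector space, $\End_k$ denotes the endomorphisms which raise degree by $k$.

For $t\in H_1$ and $\tau\in H^2(Y)$, define products on $H$ and on $H^\bullet(Y)$ by
\begin{align*}
(\alpha\circ_t\beta,\gamma)_{\rm orb}&=\sum_{m\ge0}\frac1{m!}\langle\alpha,\beta,\gamma,t,\dots,t\rangle^{\cX}_{0,m+3,0},\\
(\alpha*_\tau\beta,\gamma)&=\sum_{d\,:\,\pi_*d=0}\langle\alpha,\beta,\gamma\rangle^Y_{0,3,d}\,e^{\tau\cdot d}.
\end{align*}
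Both products are graded, commutative and associative.

\begin{dfn}\label{dfn:matching}
A \emph{Bryan--Graber matching} is a graded linear isomorphism $\Theta\colon H\to H^\bullet(Y)$ such that:
\begin{itemize}
\item[(a)] $\Theta(\omega)=\pi^*\omega$ for some ample class $\omega\in H^2(X)$;
\item[(b)] the product $*_\tau$ converges absolutely on a non-empty open set, and has an analytic continuation along some path to a point $\tau_0$ at which
\[
\Theta(\alpha\circ_t\beta)=\Theta(\alpha)*_{\tau_0+\Theta(t)}\Theta(\beta)
\]
as power series in $t\in H_1$.
\end{itemize}
\end{dfn}

The conclusion of \cite[Conjecture~1.2]{BG} yields a matching: set the quantum parameters of $\cX$ to zero, take third derivatives, and use the Divisor Equation on $Y$. Our definition does not require the specialization to be at roots of unity.

Until the end of Section~\ref{sec:sym} we assume the hypotheses of Theorem~\ref{thm:main}, and we suppose for a contradiction that a matching $\Theta$ exists.

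\subsection{Restriction to a Point}

Write $\codim g=\age(g)+\age(g^{-1})$ for the codimension of the fixed locus of $g$. Among the pairs $(x,g_0)$ with $\operatorname{Aut}(x)$ abelian and $\age(g_0)\ne\age(g_0^{-1})$, choose one for which $n=\codim g_0$ is least. Move $x$ to a nearby general point of the fixed locus of $g_0$. Then $T_x\cX=\CC^n\oplus\CC^{D-n}$, and $G=\operatorname{Aut}(x)$ is a diagonal subgroup of $\mathrm{SL}_n$.

Let $g\in G$ have eigenvalues $e^{2\pi\tti\theta_j(g)}$, where $\theta(g)\in[0,1)^n$. Elements of codimension two have age one, so $n\ge3$. By minimality, \emph{every element of age one has codimension $2$ or $n$}.

Restriction to a small neighbourhood of $x$ gives a graded map
\[
r\colon H\longrightarrow H^\bullet_{\rm orb}([\CC^n/G])=\CC[G]=\bigoplus_{g\in G}\CC\fun_g .
\]
The product $\circ_t$ is defined by push-forward along proper evaluation maps. Degree-zero stable maps are constant on coarse spaces, so their moduli spaces and virtual classes commute with \'etale base change on $X$. The factor $\CC^{D-n}$ contributes no obstructions in genus zero. Therefore
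\begin{equation}\label{eq:local}
r(\alpha\circ_t\beta)=r(\alpha)\circ_{r(t)}r(\beta),
\end{equation}
where the right-hand side is the non-equivariant quantum product of $[\CC^n/G]$.

Write $g\sim h$ if $(x,g)$ and $(x,h)$ lie in the same component of $\cIX$. The image $R=r(H)$ has as a basis the sums $\sum_{g\in c}\fun_g$, where $c$ runs over the equivalence classes. Let $R^{(j)}$ be the span of those sums of codimension at least $j$, and put
\[
V=R^{(n)}.
\]
The quotients $R/R^{(2)}$ and $R^{(2)}/R^{(3)}$ are concentrated in degrees $0$ and $1$ respectively. Our choices also give
\begin{equation}\label{eq:V}
V_0=0,\qquad R^{(3)}\cap R_{\le1}=V_1,\qquad \dim V_k=\dim V_{n-k},\qquad V\ne V_{n/2}.
\end{equation}

\subsection{The Symmetry Coming From $Y$}

Let $L(t)\in\End\CC[G]$, for $t\in\CC[G]_1$, be the power series solution of
\[
dL=L\cdot(dt\,\circ_t),\qquad L(0)=\id .
\]
By \eqref{eq:local}, it preserves $R$ when $t\in R_1$.

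\begin{pro}\label{pro:A}
The series $L(t)|_R$, $t\in R_1$, converges. It continues to a holomorphic map $L\colon M\to\id+\End_{>0}(R)$ on a connected Riemann domain $t\colon M\to R_1$ with a base point over $0$. There are a non-empty open set $\cU\subset M$, an automorphism $\sigma$ of $\cU$, and an element $T\in\GL(R)$ such that:
\begin{itemize}
\item[(a)] $L\fun\equiv\fun+t$ modulo $R_{\ge2}$, and both $L$ and $T$ preserve each $R^{(j)}$;
\item[(b)] $L(\sigma p)=TL(p)$ for $p\in\cU$;
\item[(c)] $\log T=2\pi\tti N+N'$ with $N\in\End_1(R)$ and $N'\in\End_{\ge2}(R)$, and $N^{n-2k}\colon V_k\to V_{n-k}$ is bijective for all $k\le n/2$.
\end{itemize}
\end{pro}

\begin{proof}
Identify $H^\bullet(Y)$ with $H$ by $\Theta$, and write $\tau=\tau_0+t$. The continuation in Definition~\ref{dfn:matching} can be carried out along a chain of convex open sets. We take the last of these to be the interior $\cU_Y$ of the domain of absolute convergence of $*_\tau$, which is convex and invariant under imaginary translations of $\tau$.

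By \eqref{eq:local}, $\ker r$ is an ideal for $\circ_t$, and the quotient product is constant as $t$ moves along $\ker r$. These identities persist under continuation. The chain therefore projects to an analytic continuation, over $R_1$, of the product on $R$. Let $M$ be the universal cover of the Riemann domain of this product, and let $\cU\subset M$ be a lift of the last set $r(\cU_Y)$. The differential equation defines $L$ on $M$. Since $dt\,\circ_t$ has degree one and sends $\fun$ to $dt$, we have $L\in\id+\End_{>0}(R)$ and $L\fun\equiv\fun+t$.

Let $\eta$ be an integral ample class on $Y$, and let $\sigma$ be translation by $2\pi\tti\,r(\eta)$. The product on $\cU$ is $\sigma$-invariant, so (b) holds for a constant $T\in\id+\End_{>0}(R)$. The degree-one part of $T$ is $2\pi\tti N$, where $N$ is induced by
\[
\int_0^1(\eta\,*_{\tau+2\pi\tti s\eta})\,ds=\eta\cup{}.
\]

The Divisor Equation gives $\omega\,\circ_t=\omega\cup{}$ and $\pi^*\omega\,*_\tau=\pi^*\omega\cup{}$, so $\Theta$ identifies these nilpotent operators. Let $W$ be their weight filtration, centred at zero. The Hard Lefschetz Theorem on each $\cX_c$ shows that
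\[
W_w=\bigoplus_cH^{\ge\dim\cX_c-w}(\cX_c),\qquad\text{and so}\qquad r(W_{D-j})=R^{(j)}.
\]
Quantum multiplication commutes with $\omega\cup{}$, and hence preserves $W$. This completes the proof of (a).

Let $H^j_b$ be the graded pieces of the perverse filtration on $H^j(Y)$ defined by $\pi$. De Cataldo and Migliorini \cite[Theorem~2.1.4]{dCM} prove that
\[
(\pi^*\omega)^i\colon H_b^{D+b-i}\cong H_b^{D+b+i},\qquad
\eta^i\colon H^j_{-i}\cong H^{j+2i}_i .
\]
The first statement identifies $\operatorname{Gr}^W_{D-n}$ with $\bigoplus_bH_b^{n+b}$. The second then says that $\eta^{n-2k}$ maps the part of $\operatorname{Gr}^W_{D-n}$ in $H_k$ onto the part in $H_{n-k}$. As $R^{(n+1)}=0$, the space $V$ is a quotient of $\operatorname{Gr}^W_{D-n}$. So $N^{n-2k}\colon V_k\to V_{n-k}$ is surjective, and it is bijective by \eqref{eq:V}.
\end{proof}

Part (c) says that $N|_V$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element acts on $V_k$ as $2k-n$.

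Let $F=(R_{\le k})_k$ and $F^V=(V_{\le k})_k$, and let $\operatorname{Fl}(R)$ be the flag variety containing $F$. By (a), the \emph{A-model period map}
\[
\Phi\colon M\to\operatorname{Fl}(R),\qquad\Phi(p)=L(p)F,
\]
is an immersion.

\section{The Mirror Variation of Mixed Hodge Structure}\label{sec:B}

This section proves the following.

\begin{pro}\label{pro:B}
There is a Zariski open set $S\subset R_1$ containing $0$, and a flat algebraic connection with regular singularities on $S\times R$, with the following properties. Let $\tS$ be the universal cover, let $\ell\colon\tS\to\GL(R)$ be parallel transport to the fiber at $0$, and let $\Gamma\subset\GL(R)$ be the monodromy group.
\begin{itemize}
\item[(a)] The map $\Psi=\ell F\colon\tS\to\operatorname{Fl}(R)$ is an immersion. Near the base points, $\Psi$ and $\Phi$ differ by a change of co-ordinates.
\item[(b)] Both $\ell$ and $\Gamma$ preserve each $R^{(j)}$, and $\Gamma$ acts on $R/R^{(2)}$ and $R^{(2)}/R^{(3)}$ through finite groups.
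\item[(c)] $\Gamma$ preserves a Hermitian form $Q$ on $V$ for which the $V_k$ are mutually orthogonal and definite.
\item[(d)] The identity component $\bM$ of the Zariski closure of $\Gamma$ in $\GL(V)$ is semisimple. Its Lie algebra $\fm$ is a graded subspace of $\End(V)$, and every flag $\ell(p)F^V$ lies in the orbit $\bM F^V$.
\end{itemize}
\end{pro}

\subsection{The Mirror to $[\CC^n/G]$}

Let $\Lambda=\ZZ^n+\sum_g\ZZ\theta(g)$ and $\Lambda_+=\Lambda\cap\RR_{\ge0}^n$. For $m\in\Lambda$, write $|m|=\sum m_j\in\ZZ$ and let $[m]$ be its class in $\Lambda/\ZZ^n=G$. For $a=\sum a_h\fun_h\in\CC[G]_1$, put
\[
P_a=x_1+\dots+x_n+\sum_{\age(h)=1}a_hx^{\theta(h)},\qquad
\mathcal B_a=\CC[\Lambda_+]\Big/\sum_j\big(x_j\partial_j+x_j\partial_jP_a\big)\CC[\Lambda_+].
\]
Let $\TT$ be the torus with character lattice $\{m\in\Lambda:|m|=0\}$, and let $Z_a\subset\TT$ be the zero set of $P_a/x_1$. For $a$ in a Zariski open set containing $0$, the polynomial $P_a$ is non-degenerate with respect to its Newton simplex.

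Over this set, theorems of Batyrev \cite{Ba} and Stienstra \cite{St}, collected in \cite[Sections~3 and~4]{KM}, give a natural algebraic isomorphism
\[
\mathcal B_a\cong H^{n-1}(\TT,Z_a)
\]
with these properties:
\begin{itemize}
\item the Gauss--Manin connection is $\partial/\partial a_h+x^{\theta(h)}$;
\item the Hodge subspace $F^{n-1-k}$ is spanned by the $x^m$ with $|m|\le k$;
\item for $2\le j\le n$, the weight subspace $W_{2n-2-j}$ is spanned by the $x^m$ for which $m$ has at least $j$ non-zero entries.
\end{itemize}

Define a linear map $\rho\colon\CC[\Lambda_+]\to\CC[G]$ by
\[
\rho(x^m)=C(m)\fun_{[m]},\qquad
C(m)=\prod_{j=1}^n\ \prod_{\substack{0\le b<m_j\\ b-m_j\in\ZZ}}(-b).
\]
Note that $C(m)=0$ if some $m_j$ is a positive integer. The relations in $\mathcal B_0$ are $x_jx^m=-m_jx^m$. Hence $\rho$ induces an isomorphism $\mathcal B_0\cong\CC[G]$ which sends $x^{\theta(g)}$ to $\fun_g$. It turns the Hodge filtration into the filtration by age, and the weight filtration into the filtration by codimension.

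The monomials $x^{\theta(g)}$ therefore form a frame adapted to the Hodge filtration on a Zariski neighbourhood of $0$. The map $u\mapsto\rho(ue^{P_a-P_0})$ kills the relations of $\mathcal B_a$, and it takes the Gauss--Manin connection to the trivial connection. So in this frame, parallel transport to $0$ has the Taylor series
\begin{equation}\label{eq:ell}
\ell(a)\fun_g=\rho\big(x^{\theta(g)}e^{P_a-P_0}\big).
\end{equation}

\subsection{Mirror Symmetry for $[\CC^n/G]$}

Let $t(a)=a+O(a^2)$ be the degree-one part of $\ell(a)\fun$.

\begin{lem}\label{lem:mirror}
For every $k$ we have $\ell(a)\,\CC[G]_{\le k}=L(t(a))\,\CC[G]_{\le k}$, as formal families of subspaces.
\end{lem}

\begin{proof}
The mirror theorem of Coates--Corti--Iritani--Tseng \cite{CCIT1} says that, after $z\mapsto-z$, the series
\[
I(y,z)=z\sum_{\nu\in\ZZ_{\ge0}^G}\frac{y^\nu}{\nu!\,z^{|\nu|}}
\prod_{j=1}^n\ \prod_{\substack{0\le b<m_j\\ b-m_j\in\ZZ}}(\lambda_j-bz)\ \fun_{[m]},
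\qquad m=\sum_g\nu_g\theta(g),
\]
lies on the equivariant Givental cone of $[\CC^n/G]$. At $y=a\in\CC[G]_1$ it has the form $z+t+O(z^{-1})$. The tangent space to the cone there is the $\CC[z]$-span of the columns of the equivariant fundamental solution $L(t,z)$; compare \cite[Section~2.3]{CIT}. So $v_g=L(t,z)^{-1}\partial I/\partial y_g$ contains no negative powers of $z$.

The evaluation maps are proper, so the coefficients of $L(t,z)$ and of $v_g$ are polynomial in $\lambda$. Moreover $v_g$ is homogeneous of degree $\age(g)$, where $z$ and the $\lambda_j$ have degree one. Setting $\lambda=0$ and $z=1$ gives $L(t(a))^{-1}\ell(a)\fun_g\in\CC[G]_{\le\age(g)}$. Both operators are the identity at $a=0$, so the lemma follows.
\end{proof}

Distinct elements of $G$ can lie in the same component of $\cIX$. The next lemma shows that the mirror respects this.

\begin{lem}\label{lem:R}
If $a\in R_1$ is small, then $\ell(a)R=R$. In particular $t(a)\in R_1$.
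\end{lem}

\begin{proof}
Let $u=\sum u_g\fun_g\in R$. The coefficient of $\fun_h$ in $\ell(a)u$ is
\begin{equation}\label{eq:coeff}
\sum_{p\ge0}\frac1{p!}\sum_{g_0g_1\cdots g_p=h}u_{g_0}a_{g_1}\cdots a_{g_p}\,C\big(\theta(g_0)+\dots+\theta(g_p)\big).
\end{equation}
By the vanishing property of $C$, a term is zero unless every $g_i$ lies in
\[
G_h=\{g:\supp\theta(g)\subset\supp\theta(h)\}.
\]
This group is the generic isotropy group, near $(x,h)$, of the component $\cX_c$ containing $(x,h)$.

Suppose that $h\sim h'$. The isotropy groups of $\cX_c$ form a local system on a dense open substack, which is connected. Transport along a path gives an isomorphism $\phi\colon G_h\to G_{h'}$ with $\phi(h)=h'$ and $\phi(g)\sim g$ for all $g$. It preserves the tangent representation of $\cX$, so a single permutation of co-ordinates takes each $\theta(g)$ to $\theta(\phi(g))$. Thus $\phi$ matches the sums \eqref{eq:coeff} for $h$ and $h'$ term by term, and $\ell(a)u\in R$.
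\end{proof}

\subsection{The Proof of Proposition~\ref{pro:B}}

Let $S\subset R_1$ be a Zariski neighbourhood of $0$ on which $P_a$ is non-degenerate and the $x^{\theta(g)}$ form a frame. By Lemma~\ref{lem:R}, the algebraic subbundle $S\times R$ is flat near $0$, and hence everywhere. It has regular singularities because the Gauss--Manin connection does \cite{De1}. Lemmas~\ref{lem:mirror} and~\ref{lem:R} give $\Psi(a)=\Phi(t(a))$ near $0$. Being an immersion is a Zariski open condition, so (a) holds after shrinking $S$.

Formula \eqref{eq:ell} shows that $\ell$, and therefore $\Gamma$, preserves $R^{(j)}$. The two quotients in (b) embed in the weight-graded pieces of $H^{n-1}(\TT,Z_a)$ of weights $2n-2$ and $2n-4$. Each of these is a polarizable integral variation with a single Hodge type, and so has finite monodromy.

The space $V$ lies in the polarizable integral variation $W_{n-2}$, whose fiber at $0$ is spanned by the $\fun_g$ of codimension $n$. The character group of $G$ acts algebraically on $(\TT,Z_0)$, and it acts on $\mathcal B_0$ by $x^m\mapsto\chi([m])x^m$. Its isotypic components are the lines $\CC\fun_g$. Each such line in $W_{n-2}$ therefore has a pure Hodge type, which must be $(n-1-\age(g),\,\age(g)-1)$. So the grading by age is the Hodge decomposition at $0$, and a polarization gives (c).

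For a polarizable integral variation over a smooth quasi-projective variety, the connected algebraic monodromy group has three standard properties \cite[Section~4.2]{De2}, \cite{An}, \cite[Chapter~III]{GGK}. It is semisimple, it is normalized by the Hodge grading at every point, and the period map takes values in one of its orbits. Apply these to $W_{n-2}$, and restrict to the graded $\Gamma$-stable subspace $V$. This gives (d). \qed

\section{Symmetries of the Period Map}\label{sec:sym}

Let $\bK\subset\GL(R)$ be the Zariski closure of the group generated by $\Gamma$ and $T$. It preserves each $R^{(j)}$. Let $\fs\subset\Lie\bK$ be the Lie algebra of elements whose vector field on $\operatorname{Fl}(R)$ is tangent to the common germ of $\Phi$ and $\Psi$, and let $\Sigma$ be the corresponding connected Lie subgroup.

By the identity theorem, tangency can be tested on any non-empty open subset of $M$ or of $\tS$. Since $\Gamma$ preserves $\Psi(\tS)$ and $T$ preserves $\Phi(\cU)$, both normalize $\Sigma$.

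\subsection{The Cusp Is Visible in the Monodromy}

\begin{pro}\label{pro:jets}
We have $T^m\in\Sigma\Gamma$ for some $m\ge1$.
\end{pro}

\begin{proof}
\emph{Step 1: an algebraic family of germs.} Let
\[
B=\big\{(a,\varphi\,\ell(\tilde a)):\varphi\in\bK,\ \text{$\tilde a\in\tS$ lies over $a$}\big\}\subset S\times\GL(R).
\]
This is a principal $\bK$-bundle over $S$, and it is algebraic. Indeed $\bK$ is the stabilizer of a line in a tensor construction on $R$. That line defines a flat subbundle, which is algebraic because the connection is regular singular \cite{De1}. The unipotent element $T$ lies in the identity component $\bK^\circ$, so $\bK=\bK^\circ\Gamma$ and $B$ is irreducible.

A point $b=(a,\varphi\,\ell(\tilde a))$ determines the coset $\varphi\Gamma$. It also determines a germ of submanifold $M_b\subset\operatorname{Fl}(R)$, namely the image of the germ of $\varphi\Psi$ at $\tilde a$. Let $J^k$ be the variety of $k$-jets of submanifolds of $\operatorname{Fl}(R)$ of dimension $\dim S$. Taking the $k$-jet of $M_b$ gives a $\bK$-equivariant map $j_k\colon B\to J^k$. This map is algebraic, because the Taylor coefficients of parallel transport are polynomials in the connection matrices and their derivatives. Let $\mathcal Z_k$ be the closure of its image.

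The closed subsets $\{(b,b'):j_k(b)=j_k(b')\}$ of $B\times B$ decrease with $k$, so they stabilize. Fix $k$ so large that $j_k(b)$ determines $M_b$. Then the projection $\mathcal Z_{k+1}\to\mathcal Z_k$ is birational. Choose a smooth dense open set $\mathcal Z^\circ\subset\mathcal Z_k$ over which this projection is an isomorphism, and over which $j_k$ is smooth, surjective and topologically locally trivial \cite[Corollaire~5.1]{Ve}. Replacing $\mathcal Z^\circ$ by the union of its translates, we may assume that it is $\bK$-stable. Then $j_k^{-1}(\mathcal Z^\circ)$ is the preimage of a dense open subset of $S$.

\emph{Step 2: lifting paths.} For every $l$, the $l$-jets of $\Phi$ lie in $\mathcal Z_l$. This holds near the base point, and hence on all of $M$. Let $M^\circ\subset M$ be the set where the $k$-jet lies in $\mathcal Z^\circ$. It is the complement of a proper analytic subset, so it is dense and connected. Put
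\[
B'=B\times_{\mathcal Z_k}M^\circ .
\]
This is a complex manifold, and $B'\to M^\circ$ is a locally trivial fibration whose fibers are algebraic varieties.

If $(b,p)\in B'$, then $M_b$ is the image of the germ of $\Phi$ at $p$. Indeed the two germs have the same $k$-jet at their centre. Along each of them the $(k+1)$-jet is the same holomorphic function of the $k$-jet, so their Taylor series agree.

We claim that the double coset $\Sigma\varphi\Gamma$ is locally constant on $B'$. Consider a short smooth path in $B'$, represented by $(\varphi_s,\tilde a_s,p_s)$. Choose a small connected neighbourhood $O$ of $\tilde a_0$. By the previous paragraph and the identity theorem, each $\varphi_s\Psi(O)$ is an open subset of one fixed local sheet of $\Phi$. Differentiating in $s$ gives $\dot\varphi_s\varphi_s^{-1}\in\fs$. So $\varphi_s\in\Sigma\varphi_0$, as claimed.

Near the base point, $B'$ has points with $\varphi=1$. By lifting paths, we see that over every point of $M^\circ$ there is a point of $B'$ with $\varphi\in\Sigma\Gamma$.

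\emph{Step 3: finiteness.} Take $p\in M^\circ\cap\cU$. The germ at $\sigma^ip$ is $T^i$ times the germ at $p$, so $\sigma^ip\in M^\circ$ for all $i\ge0$. Choose $(b_i,\sigma^ip)\in B'$ with double coset $\Sigma\Gamma$. Then $(T^{-i}b_i,p)\in B'$ has double coset $T^{-i}\Sigma\Gamma$. The fiber over $p$ has finitely many connected components, so $T^{-i}\Sigma\Gamma=T^{-j}\Sigma\Gamma$ for some $i<j$. Take $m=j-i$.
\end{proof}

\subsection{Continuous Symmetries Act Trivially}

For $p\in\tS$, let $\fp_p\subset\End(V)$ be the stabilizer of the flag $\ell(p)F^V$, and put $\fc=\bigcap_p\fp_p$. By the identity theorem, one gets the same intersection from any non-empty open subset of $\tS$, or from the flags $L(p)F^V$ with $p\in\cU$. So $\fc$ is normalized by $\Gamma$ and $T$, and hence by $\fm$ and $\log T$.

\begin{lem}\label{lem:c}
We have $\fc\subset\End_0(V)$.
\end{lem}

\begin{proof}
Taking $p$ to be the base point gives $\fc\subset\End_{\le0}(V)$. Suppose that $\xi\in\fc$ has lowest component $\xi_{-j}\ne0$ with $j>0$. Then $(\operatorname{ad}\log T)^{2j}\xi$ lies in $\fc$, and its component of degree $j$ is $(2\pi\tti\operatorname{ad}N)^{2j}\xi_{-j}$. This is non-zero by the representation theory of $\mathfrak{sl}_2$, which is a contradiction.
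\end{proof}

The pure variation on $V$ alone can have many symmetries: for $\CC^3/\ZZ_3$ its period map is locally homogeneous. We eliminate them using the unit $\fun$, which lies in a different weight.

\begin{pro}\label{pro:trivial}
We have $\fs|_V\subset\fc$. Thus $\Sigma$ fixes each of the flags $\ell(p)F^V$.
\end{pro}

\begin{proof}
Write $\End(V)=\fm\oplus\fm^\perp$ using the trace form. Both summands are graded and $\bM$-stable. Each $\fp_p$ is an $\bM$-conjugate of $\End_{\le0}(V)$, and so is the sum of its intersections with the two summands.

Let $\xi\in\fs$, and write $\xi|_V=\xi'+\xi''$ in this decomposition. The vector field of $\xi|_V$ is tangent to the map $p\mapsto\ell(p)F^V$, and hence to the $\bM$-orbit which contains its image. So $\xi|_V\in\fm+\fp_p$ for all $p$, which gives $\xi''\in\fc$.

Suppose that $\xi'\notin\fc$. Then $\xi'$ has a non-zero component in a simple ideal $\fm_1$ of $\fm$ with $\fm_1\not\subset\fc$. This ideal is graded and $\bM$-stable, so it is not contained in $\End_{\le0}(V)$. The trace form pairs opposite degrees, so $\fm_1$ contains a non-zero homogeneous element $e$ of negative degree.

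Lemma~\ref{lem:c} gives $[e,\fc]\subset\fc\cap\End_{<0}(V)=0$. As $\fm_1$ is simple, it follows that $[\fm_1,\fc]=0$. Hence
\[
0\ne[\fm_1,\xi']=[\fm_1,\xi|_V]\subset\fm_1\cap\fs|_V,
\]
where we used that $\fs|_V$ is normalized by $\Gamma$, and so by $\fm$. The right-hand side is an ideal of $\fm_1$, so $\fm_1\subset\fs|_V$.

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,[e,f],f)$ in $\fm_1$. By Levi's theorem it lifts to a subalgebra $\fl\cong\mathfrak{sl}_2$ of $\fs$, and we use the same letters for the lifts. We now examine $\fl\cdot\fun$.

The algebra $\Lie\bK$ acts as zero on $R/R^{(2)}$ and $R^{(2)}/R^{(3)}$, because on these spaces $\Gamma$ has finite image and $T$ is the identity. So $\fl$ acts as zero on $R/R^{(3)}$. Tangency to $\Phi$ at the base point, together with Proposition~\ref{pro:A}(a), gives $\fs\cdot\fun\subset R_{\le1}$. By \eqref{eq:V},
\[
\fl\cdot\fun\subset R^{(3)}\cap R_{\le1}=V_1\subset\ker e .
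\]
In a finite-dimensional $\mathfrak{sl}_2$-module we have $\ker e\cap\operatorname{im}f=0$. Thus $f\fun=0$, and then $[e,f]\fun=-fe\fun$ is zero for the same reason. So $\fun$ is a lowest weight vector of weight zero, and $\fl\cdot\fun=0$.

At the base point, a tangent vector to $\Phi$ is determined by the motion of the line $\CC\fun$. Hence $\fl$ preserves the flag $F$. In particular $f|_V\in\End_{\le0}(V)$, and so $\tr_V(ef)=0$. But $\tr_V(ef)=\frac12\tr_V([e,f]^2)>0$, since $\fl$ acts non-trivially on $V$. This contradiction shows that $\xi'\in\fc$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

Let $U$ be the flag $(V_{\ge n-k})_k$. By \eqref{eq:V}, it has the same type as $F^V$ but is different from $F^V$. We first show that
\begin{equation}\label{eq:limit}
T^iF^V\longrightarrow U\qquad\text{as $i\to\infty$}.
\end{equation}
Let $\delta_i$ act on $V_k$ as multiplication by $i^k$. Then $\delta_i$ fixes $F^V$, and $\delta_i^{-1}T^i\delta_i\to e^{2\pi\tti N}$. The subspace $e^{2\pi\tti N}V_{\le k}$ is complementary to $V_{<n-k}$: in each irreducible $\mathfrak{sl}_2$-summand, this says that the osculating flags at two distinct points of a rational normal curve are opposite. So for large $i$, the subspace $\delta_i^{-1}T^iV_{\le k}$ is the graph of a map $V_{\ge n-k}\to V_{<n-k}$ which is bounded independently of $i$. Applying $\delta_i$ makes this map $O(1/i)$, and \eqref{eq:limit} follows.

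By Proposition~\ref{pro:jets} we can write $T^m=s\gamma$ with $s\in\Sigma$ and $\gamma\in\Gamma$. Each flag $\gamma^iF^V$ has the form $\ell(p)F^V$, so it is fixed by $s$ by Proposition~\ref{pro:trivial}. Induction on $i$ gives
\[
\gamma^iF^V=T^{mi}F^V\longrightarrow U .
\]
In particular $\gamma U=U$.

By Proposition~\ref{pro:B}(c), the orbit of $U$ under the unitary group of $Q$ is open in the flag variety. The stabilizer of $U$ is the compact group $\prod_k\mathrm U(V_k)$, so this orbit has an invariant Riemannian metric. The orbit contains $\gamma^iF^V$ for large $i$, and hence contains $F^V$. Since $\gamma$ is an isometry fixing $U$,
\[
\operatorname{dist}(F^V,U)=\operatorname{dist}(\gamma^iF^V,U)\longrightarrow0 .
\]
Thus $F^V=U$, which is a contradiction. So no matching exists. \qed

\section{Semisimple Quantum Cohomology}\label{sec:ss}

\subsection{The Real Structure Defined by the Stokes Data}

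In this section $\cX$ need not be Gorenstein, and $Y$ is any smooth projective variety. We assume that both big quantum products converge near their large radius limits.

The two Frobenius manifolds are \emph{equivalent} if the product of $\cX$ continues, along some path in $H^\bullet_{\rm orb}(\cX)$, to a germ which is isomorphic to a germ of the product of $Y$ near its large radius limit. The isomorphism is required to be affine, to preserve the Euler fields, and to preserve the pairings up to a scalar. In that case there is a connected, simply connected Frobenius manifold $\mathcal M$ which contains neighbourhoods of both large radius limits. The grading operators $\mu$ agree, since $-\mu$ is the skew-adjoint part of the derivative of the Euler field $E$.

Let $\cS$ be the space of flat sections of the Dubrovin connection
\[
d+z^{-1}(d\tau\,\bullet)+\big(\mu-z^{-1}E\,\bullet\big)\frac{dz}z
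\]
over the product of $\mathcal M$ with the universal cover of $\CC^\times$. We use the following facts from \cite[Section~2]{Ir2}.
\begin{itemize}
\item Each large radius limit identifies its cohomology with $\cS$ by a map $\alpha\mapsto\big(\id+O(z^{-1})\big)z^{-\mu}z^{c_1}\alpha$.
\item A line bundle $\xi$ gives an automorphism of the Frobenius manifold near that limit, called its Galois action.
\item On the summand $H^\bullet(\cX_c)$ of $\cS$, this automorphism acts as $\chi_c(\xi)e^{-2\pi\tti c_1(\xi)}$. Here $\chi_c(\xi)$ is the root of unity by which $g$ acts on $\xi_x$, for $(x,g)\in\cX_c$.
\end{itemize}

Suppose that $\mathcal M$ is generically semisimple. Outside a proper analytic subset, $E\,\bullet$ has distinct eigenvalues $u_i$. Such a point and a generic phase determine an \emph{asymptotic basis} $y_i$ of $\cS$, up to order and signs. It is characterized by the condition that $e^{u_i/z}y_i$ tends to a normalized idempotent as $z\to0$, in a sector of angle greater than $\pi$ around that phase. Its Gram matrix is the \emph{Stokes matrix}.

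As the point and the phase vary, this basis changes by mutations whose coefficients are entries of the Stokes matrix \cite{Du}, \cite[Sections~2 and~4]{GGI}. So if one Stokes matrix is real then all are, and
\[
\cS_\RR=\bigoplus_i\RR y_i
\]
is independent of all choices. A Galois action, at either limit, takes asymptotic bases to asymptotic bases. It therefore preserves $\cS_\RR$.

The only part of \emph{Gamma Conjecture~II} \cite{GGI} that we use is that an asymptotic basis lies in the $\widehat\Gamma$-lattice of \cite{Ir2}.

\subsection{The Proof of Theorem~\ref{thm:ss}}

Let $\cS^{\ge p}$ consist of the sections which are $O(z^{-p+\epsilon})$ as $z\to+\infty$, for every $\epsilon>0$. Parallel transport in $\mathcal M$ is $\id+O(z^{-1})$, so this condition does not depend on the point of $\mathcal M$. At either limit, $\cS^{\ge p}$ corresponds to the sum of the eigenspaces of $\mu$ with eigenvalue at least $p$.

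Let $\xi$ be an ample line bundle on $Y$. The logarithm $-2\pi\tti c_1(\xi)$ of its Galois action preserves $\cS_\RR$. By the Hard Lefschetz Theorem for $Y$, the weight filtration of this operator is $\cS^{\ge\bullet}$, up to re-indexing. So every $\cS^{\ge p}$ is stable under the complex conjugation $\kappa$ defined by $\cS_\RR$.

Now identify $\cS$ with $H^\bullet_{\rm orb}(\cX)$, and let $c\mapsto c^{-1}$ be the involution on components of $\cIX$. As in \cite{Ir1}, we have
\begin{equation}\label{eq:kappa}
\kappa\big(H^\bullet(\cX_c)\big)=H^\bullet(\cX_{c^{-1}}).
\end{equation}
Indeed, if $\cX$ is toric then the characters $\chi_c$ of the Picard group are distinct. The $H^\bullet(\cX_c)$ are then the joint generalized eigenspaces of the Galois actions, and $\overline{\chi_c}=\chi_{c^{-1}}$. Under Gamma Conjecture~II, the space $\cS_\RR$ is the real span of the $\widehat\Gamma$-lattice. Then \eqref{eq:kappa} holds because the components of an orbifold Chern character on $\cX_c$ and $\cX_{c^{-1}}$ are complex conjugate.

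The space $H^\bullet(\cX_c)$ lies in orbifold degrees at least $2\age(c)$. Since $\kappa$ preserves $\cS^{\ge\bullet}$, so does $H^\bullet(\cX_{c^{-1}})$. Thus $\age(c^{-1})\ge\age(c)$ for all $c$, and equality follows by symmetry.

It remains to check the hypotheses for the listed toric orbifolds. Their big quantum cohomology converges \cite{CCIT2}. They are weak Fano, and their lattices are generated by vectors on the boundary of the fan polytope. So \cite[Section~4]{Ir2}, together with the mirror theorem \cite{CCIT1}, identifies the Dubrovin connection along the mirror map with the Gauss--Manin connection of a family of Laurent polynomials. A general member of this family has non-degenerate critical points and distinct critical values. The asymptotic bases are dual to bases of Lefschetz thimbles, so the Stokes matrices are integral by the Picard--Lefschetz formula. Finally, the two twisted sectors of $\PP(1,1,1,3)$ are mutually inverse and have ages $1$ and $2$. \qed

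\subsection{Open Questions}\label{sec:open}

We expect Theorem~\ref{thm:main} to hold for arbitrary isotropy groups, but we have not proved this. Commutativity is essential only in Proposition~\ref{pro:B}. The missing ingredient is a realization of the non-equivariant quantum connection of $[\CC^n/G]$, for non-abelian $G$, as a variation of mixed Hodge structure over a quasi-projective base, with the properties listed there. Theorem~\ref{thm:ss} does allow non-abelian isotropy, but only for semisimple quantum cohomology and under Gamma Conjecture~II.

\end{document}
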